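# A one-exchange proof that capacitated facility location has no small natural LP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolliopoulos and Moysoglou proved that every linear relaxation of metric capacitated facility location that uses only the natural variables and has constant integrality gap needs $2^{\Omega(n\log n)}$ inequalities. Their instances have $n^2$ facilities, $an^4$ clients and capacity $n^3$. We give a short, deterministic and self-contained proof, which tests each inequality on two explicit integer solutions. On the same instances it gives the stronger bound $2^{\Omega(n^3\log n)}$, even for gaps up to $n^3/2$. It also gives a bound exponential in the number of variables with only five facilities.

## 1. Introduction

### The model

An instance $(N,m,U)$ of capacitated facility location has facilities $1,\dots,N$, each of integer capacity $U$, and a set $C$ of $m$ clients with unit demand. A *feasible solution* opens some facilities and assigns each client to an open one, with at most $U$ clients per facility. Its *natural encoding* is the 0/1 vector $(y,x)$ in which $y_i=1$ means that facility $i$ is open and $x_{ij}=1$ means that client $j$ is assigned to $i$.

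A cost function $\sum_i f_iy_i+\sum_{i,j}c_{ij}x_{ij}$ is *admissible* if its coefficients are nonnegative and $c_{ij}\le c_{ij'}+c_{i'j'}+c_{i'j}$ for all $i,i',j,j'$. We write OPT for the least cost of a feasible solution.

A *formulation with gap at most $g$* is a finite system of linear inequalities in $(y,x)$ such that

1. every feasible solution satisfies the system, and
2. for every admissible cost function, every real vector satisfying the system costs at least $\mathrm{OPT}/g$.

The system may depend arbitrarily on $(N,m,U)$, but not on the costs. This is the model of [5], which follows Braun, Fiorini, Pokutta and Steurer [2].

### Previous results

**Theorem (Kolliopoulos and Moysoglou [5, Theorem 4.1]).** *Fix an integer $a\ge2$ and a constant $g$. Every formulation for $(n^2,an^4,n^3)$ with gap at most $g$ has $2^{\Omega(n\log n)}$ inequalities.*

They remark that their proof works for $g=o(n)$ and that its parameters are not optimized. They construct many cheap fractional points and show that, for most pairs, the midpoint is a convex combination of feasible solutions. No valid inequality can cut off both points of such a pair. Kaibel and Weltge [4] independently used a similar idea, which they call hiding sets. The main work in [5] is constructing the convex combination. It takes two random experiments of two steps each, and an appendix that handles non-integer loads.

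The same authors later proved a bound of $2^{\Omega(N)}$ for constant gap, where $N$ is the number of facilities, by bounding the chromatic number of a hypergraph on gap-inducing vectors [6]. That result also covers certain relaxations with extra variables, called mixed product relaxations, which we do not treat. To our knowledge, [5] and [6] contain the only previous proofs of an exponential bound in this model.

On the positive side, An, Singh and Svensson [1] gave a relaxation with constant gap and exponential size. For minimum knapsack, polynomial size and constant gap are known to be incompatible in the original variables (see the introduction of [3]). That does not imply the theorem above, where the capacities are uniform and the assignment variables are available.

### What is new

**Theorem 1.** *Let $N,m,U,g$ be integers with $1\le g<U$ and $2U\le m\le (N-2)U$. Every formulation for $(N,m,U)$ with gap at most $g$ has at least*
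$$\left(\frac mU-1\right)^{U-g}$$
*inequalities.*

This contains the theorem of [5] at full strength, on the same instances and including the range $g=o(n)$.

**Corollary 2.** *Let $n>a\ge 2$ be integers. A formulation for $(n^2,an^4,n^3)$ with gap at most $n^3-n$ has at least $n^n=2^{n\log_2n}$ inequalities. If its gap is at most $n^3/2$, it has at least $n^{\lfloor n^3/2\rfloor}$ inequalities.*

*Proof.* Here $m/U=an$ and $2\le an\le n^2-2$, so Theorem 1 applies. Use $an-1\ge n$, and take $g=n^3-n$ or $g=\lceil n^3/2\rceil$. ∎

For the instance $(5,3U,U)$, which has only $15U+5$ variables, Theorem 1 gives $2^{U-g}$ inequalities. So the bound is exponential in the dimension already with five facilities.

The main contribution is the simpler proof. From [5] we keep the counting outline and the use of a two-point metric, which builds on the standard gap example with $U+1$ clients. We make two changes.

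- Our fractional points are indexed by sets of clients rather than sets of facilities. Each is a weighted average of just two 0/1 vectors.
- We fix the inequality first. To show that a point satisfies it, we need not express the point, or any midpoint, as a convex combination of feasible solutions. It is enough to find a combination on which this one left-hand side is at least as large, and a single exchange of clients produces one.

The midpoint lemma, the random experiments, the rounding of loads and the collision estimate of [5] are therefore not needed. The proof uses no outside result.

## 2. Proof of Theorem 1

Since $m\le(N-2)U$, we can give each client $j$ a *home* $h(j)\in\{3,\dots,N\}$ so that no facility is home to more than $U$ clients. For disjoint $A,B\subseteq C$, let $v(A,B)$ be the 0/1 vector that assigns $A$ to facility 1, $B$ to facility 2, and every other client to its home. All facilities are open in $v(A,B)$, except that facility 2 is closed when $B=\emptyset$. This vector is a feasible solution whenever $|A|\le U$ and $|B|\le U$.

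Fix a set $T$ of $g+1\le U$ clients and put $D=C\setminus T$. Then $|D|\ge m-U\ge U$. For each $S\subseteq D$ with $|S|=U-g$, define
$$p_S=\frac{g\cdot v(S\cup T,\emptyset)+v(S,T)}{g+1}.$$
In the first vector, facility 1 has one client too many. In the second, it has room for $g$ more.

**Step 1. Every $p_S$ violates some inequality of the formulation.**

Place facilities 1 and 2 and the $U+1$ clients of $S\cup T$ at the point $0$ of the real line. Place all other facilities and clients at the point $1$. Let $c_{ij}$ be the distance from $i$ to $j$. Let $f_2=1$, and let all other opening costs be $0$. These costs are admissible.

A feasible solution must either open facility 2 or send a client from $0$ to $1$, so $\mathrm{OPT}\ge1$. On the other hand, $v(S\cup T,\emptyset)$ costs $0$ and $v(S,T)$ costs $1$. Hence $p_S$ costs $1/(g+1)<\mathrm{OPT}/g$, and it cannot satisfy the system.

**Step 2. Each inequality is violated by at most $\binom{U}{U-g}$ of the points $p_S$.**

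Write the inequality as $\ell(y,x)\le b$ with $\ell$ linear. Define the *weight* $w_j$ of client $j$ as the coefficient of $x_{1j}$ in $\ell$ minus the coefficient of $x_{h(j)j}$. Moving $j$ from its home to facility 1 thus adds $w_j$ to $\ell$. Let $H$ consist of the $U$ heaviest clients in $D$, with ties broken arbitrarily. It suffices to show that $p_S$ satisfies the inequality unless $S\subseteq H$.

Suppose that $j\in S\setminus H$. Since $|H|-|S|=g$, we can choose $R\subseteq H\setminus S$ with $|R|=g$. By the choice of $H$, we have $w_r\ge w_j$ for all $r\in R$. Send $j$ home in the first vector, and move $R$ to facility 1 in the second:
$$v'=v\bigl((S\setminus\{j\})\cup T,\ \emptyset\bigr),\qquad v''=v(S\cup R,\ T).$$
Both vectors assign exactly $U$ clients to facility 1 and at most $U$ to facility 2, so both are feasible. Therefore
$$b\ \ge\ \frac{g\,\ell(v')+\ell(v'')}{g+1}\ =\ \ell(p_S)+\frac{\sum_{r\in R}w_r-g\,w_j}{g+1}\ \ge\ \ell(p_S).$$

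**Step 3. Counting.**

There are $\binom{|D|}{U-g}$ sets $S$. By Steps 1 and 2, the number of inequalities is at least
$$\frac{\binom{|D|}{U-g}}{\binom{U}{U-g}}
=\prod_{i=0}^{U-g-1}\frac{|D|-i}{U-i}
\ \ge\ \left(\frac{|D|}{U}\right)^{U-g}
\ \ge\ \left(\frac mU-1\right)^{U-g}.\qquad∎$$

## 3. Remark: the condition $g<U$ is necessary

The following standard observation is not used above. The usual relaxation
$$\sum_i x_{ij}=1,\qquad \sum_j x_{ij}\le Uy_i,\qquad 0\le x_{ij}\le y_i\le1$$
has $O(Nm)$ inequalities and gap at most $U$.

Indeed, any point $(y,x)$ satisfying it costs at least $L(x)=\sum_{i,j}(c_{ij}+f_i/U)\,x_{ij}$. The transportation polytope $\{x\ge0:\sum_ix_{ij}=1,\ \sum_jx_{ij}\le U\}$ has integer vertices, so it contains an integer assignment $\bar x$ with $L(\bar x)\le L(x)$. Opening the facilities that $\bar x$ uses gives a feasible solution of cost at most $\sum_{i,j}(c_{ij}+f_i)\,\bar x_{ij}\le U\,L(x)$.

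So, when $3U\le m\le(N-2)U$, gap $U$ is attained with $O(Nm)$ inequalities, whereas gap $(1-\varepsilon)U$ requires at least $2^{\lfloor\varepsilon U\rfloor}$ for every $0<\varepsilon<1$.

## References

[1] H.-C. An, M. Singh and O. Svensson. LP-based algorithms for capacitated facility location. *SIAM J. Comput.* 46(1):272–306, 2017. arXiv:1407.3263.

[2] G. Braun, S. Fiorini, S. Pokutta and D. Steurer. Approximation limits of linear programs (beyond hierarchies). *FOCS*, 2012.

[3] Y. Faenza, I. Malinović, M. Mastrolilli and O. Svensson. On bounded pitch inequalities for the min-knapsack polytope. arXiv:1801.08850, 2018.

[4] V. Kaibel and S. Weltge. Lower bounds on the sizes of integer programs without additional variables. arXiv:1311.3255, 2013.

[5] S. G. Kolliopoulos and Y. Moysoglou. Exponential lower bounds on the size of approximate formulations in the natural encoding for Capacitated Facility Location. arXiv:1312.1819, 2013.

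[6] S. G. Kolliopoulos and Y. Moysoglou. Extended formulation lower bounds via hypergraph coloring? *STACS*, LIPIcs 30, 568–581, 2015. arXiv:1410.1150.
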